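\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{I_{AIC}}
\newcommand{\F}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp information laws for the logistic map at the chaos threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the growth of the Algorithmic Information Content (AIC) of the symbolic orbits of the logistic map at the accumulation point of period doubling. Bonanno and Menconi stated that the first $n$ symbols of almost every orbit have AIC $\log n+const$. We show that this fails almost everywhere, and we find the correct law. There is a universal constant $h>1.32$ such that the limit points of AIC$/\log n$ fill the interval $[h,h+1]$, the ratio tends to $h+1$ along a set of times of density one, and the fluctuations are Gaussian. We compute the Hausdorff dimension of the set of points with any given positive lower rate. We also show that the most complex orbits reach $\frac12\log^2n$ bits, and that $\frac18\log^2 n$ is the largest rate that one orbit can sustain.
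\end{abstract}

\section{Introduction}
Entropy and Lyapunov exponents vanish for many systems whose orbits are not periodic. Such {\it weakly chaotic} systems can be told apart by the rate at which the information in a symbolic orbit grows with its length.

A standard test case is the logistic map at the parameter $\lambda_\infty=3.5699\ldots$ where the period doublings accumulate. Let $s^n(x)$ record on which side of the critical point the first $n$ points of the orbit of $x$ lie. Bonanno and Menconi \cite[Theorem 3.10]{BM} stated that, for almost every $x$,
\begin{equation}\label{old}
\I(s^n(x))=\log n+const .
\end{equation}
As far as we know, this is still the most precise statement in the literature.

We show that (\ref{old}) is false for almost every $x$. By time $n$ a typical orbit has crossed about $\log n$ levels of renormalization, and each crossing leaves new information in the string. The mean amount per level is the entropy $h$ of an expanding map built from the Feigenbaum fixed point. It satisfies $h>\log\alpha>1.32$, where $\alpha=2.5029\ldots$ is Feigenbaum's scaling constant. Our main result, Theorem \ref{main}, gives the AIC of almost every orbit up to $O(\log\log n)$. It implies that
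\[
\liminf_{n\to\infty}\frac{\I(s^n(x))}{\log n}=h,\qquad
\limsup_{n\to\infty}\frac{\I(s^n(x))}{\log n}=h+1 ,
\]
and it comes with a central limit theorem and a law of the iterated logarithm.

Section \ref{sinfo} recalls the notions of information that we use and the earlier work. In Section \ref{sdyn} we attach to each point a sequence of integer digits, one for each level, and relate the digits to the symbolic orbit. Section \ref{saic} contains the results. After the main theorem we prove that no computable partition into intervals gives a larger rate (Theorem \ref{part}), which was left as an assumption in \cite[Remark 3.11]{BM}. We then find the dimension spectrum of the rates (Theorem \ref{spec}) and the sharp bounds valid for all orbits (Theorem \ref{worst}).

\section{Information of strings and orbits}\label{sinfo}
Logarithms are in base 2. The AIC $\I(y)$ of a finite object $y$ is the length of a shortest program that outputs $y$ on a fixed universal machine. In the proofs we use the prefix complexity $K(y)$ and its conditional version $K(y|z)$, with the following standard properties \cite{LV}.
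\begin{itemize}
\item[(K1)] $\I(y)-O(1)\le K(y)\le \I(y)+2\log(1+\I(y))+O(1)$.
\item[(K2)] $\sum_y2^{-K(y|z)}\le1$. Hence fewer than $2^r$ objects $y$ have $K(y|z)<r$.
\item[(K3)] If $q>0$ is computable and $\sum_yq(y)<\infty$, then $K(y)\le-\log q(y)+O(1)$.
\item[(K4)] $K(y,z)=K(y)+K(z|y)+O(\log K(y,z))$.
\end{itemize}
For a sequence $(b_0,b_1,\dots)\in\Z^\N$ we write $w_k=(b_0,\dots,b_{k-1})$, and $[w]$ is the set of sequences that begin with the word $w$. The next lemma is a well-known argument of Barron \cite{Ba}.

\begin{lemma}\label{barron}
Let $\pi$ be any probability on $\Z^\N$. For all $k,z,r$,
\[
\pi\{K(w_k|z)<-\log\pi[w_k]-r\}\le2^{-r}.
\]
In particular, $\pi$-almost surely $K(w_k)\ge-\log\pi[w_k]-2\log k$ for all large $k$.
\end{lemma}
\begin{proof}
Each word $w$ in the event has $\pi[w]<2^{-r}2^{-K(w|z)}$. Sum using (K2), and then apply the Borel--Cantelli lemma with $r=2\log k$.
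\end{proof}

For an ergodic measure of positive entropy, the AIC of a typical orbit grows linearly \cite{Br}. For the Manneville maps it can grow like a fractional power of $n$ \cite{GW}. In \cite{BM}, growth slower than every power is called {\it mild chaos}, and the logistic map at $\lambda_\infty$ is the proposed example; see also \cite{BBGMV}.

Most exact results on the information of this map concern its Cantor attractor. There the block entropy is $\log n+O(1)$ \cite{G86,FER}. At a fixed spatial resolution typical orbits look eventually periodic, and Galatolo's metric complexity is trivial \cite{Ga}. Neither result measures the information that the symbolic orbit collects on its way to the attractor.

Two earlier works are closest to our method. Grassberger and Scheunert \cite{GS} (see also \cite{G05}) described how a typical orbit falls through the levels of the attractor, and derived scaling laws for the derivative. Moreira and Smania \cite{MS} represented the passage through the levels by expanding Markov maps, and proved that conjugacies between Feigenbaum maps with the same even critical order are absolutely continuous. The inducing scheme of Section \ref{sdyn} is a version of theirs.

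\section{The logistic map level by level}\label{sdyn}
\subsection{Renormalization}
An affine change of variable turns the logistic map into $x\mapsto\frac\lambda2(1-x^2)-1$ on $[-1,1]$. We set $s_j(x)=+$ if $f^j(x)>0$ and $s_j(x)=-$ otherwise, and $s^n(x)=s_0(x)\cdots s_{n-1}(x)$.

Let $\mathcal U$ be the set of even $C^3$ maps $f$ of $[-1,1]$ into itself such that $f(-1)=-1$, $f'(-1)>1$, and $f$ has positive derivative and negative Schwarzian derivative on $[-1,0)$. Suppose that $f$ has a fixed point $p\in(0,1)$ and $f^2([-p,p])\subset[-p,p]$. Then $f$ is {\it renormalizable}, and we put
\[
Rf(x)=-f^2(-px)/p .
\]
If $f$ is infinitely renormalizable, write $f_k=R^kf$ and let $p_k$ be the positive fixed point of $f_k$. By Singer's theorem $|f_k'(p_k)|>1$, so $f_{k+1}\in\mathcal U$. By the minimum principle $f_k'>1$ on $[-1,-p_k]$. For both facts see \cite[Chapter II]{dMvS}. We use the following known results.

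\begin{theorem}\label{known}
There is an analytic map $g\in\mathcal U$ with $Rg=g$, whose positive fixed point is $1/\alpha$, with $\alpha=2.5029\ldots$ {\rm\cite{La}}. The function $g$ is computable {\rm\cite{HS}}. The renormalizations of the logistic map at $\lambda_\infty$ converge to $g$ exponentially fast in $C^2[-1,1]$ {\rm\cite{Mc,Ly}}.
\end{theorem}

The normalization $g(0)=1$ of \cite{La,HS} differs from ours by a computable linear rescaling. The convergence in \cite{Mc,Ly} holds on a complex neighbourhood of the interval, and hence in $C^2$.

\begin{definition}
The class $\F$ consists of the infinitely renormalizable $f\in\mathcal U$ such that $\|f_k-g\|_{C^2}\le C\theta^k$ for some $C$ and some $\theta<1$.
\end{definition}

From now on $f\in\F$ is fixed; the logistic map at $\lambda_\infty$ is one such map. Constants may depend on $f$, and $C$ may change from line to line.

Let $\phi_k:[-1,p_k]\to[-1,-p_k]$ be the increasing inverse branch of $f_k$. For $y\in[-1,1]$ and $a\ge1$ define
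\[
\psi_{k,0}(y)=-p_ky,\qquad \psi_{k,\pm a}(y)=\mp\phi_k^a(-p_ky).
\]
The intervals $D_{k,b}=\psi_{k,b}((-1,1))$, $b\in\Z$, are adjacent, lie in the order of $b$, and accumulate at $\pm1$. The central one is $D_{k,0}=(-p_k,p_k)$. For $|b|\ge1$ the map $f_k$ sends $D_{k,b}$ onto $D_{k,1-|b|}$. Moreover
\begin{equation}\label{swap}
f_k(D_{k,0})\subset(p_k,1),\qquad f_k^2(D_{k,0})\subset D_{k,0}.
\end{equation}
For $f=g$ we drop the index $k$.

Since $f_k\to g$ in $C^2$, there are constants $1<\gamma\le\Gamma$ and $\bar p<1$ with $\Gamma^{-1}\le\phi_k'\le\gamma^{-1}$, $|\phi_k''|\le C$ and $C^{-1}\le p_k\le\bar p$ for all $k$. We choose them to work for $g$ as well. The chain rule gives
\begin{equation}\label{bounds}
C^{-1}\Gamma^{-|b|}\le|\psi_{k,b}'|\le p_k\gamma^{-|b|},\qquad
\big|(\log|\psi'_{k,b}|)'\big|\le C .
\end{equation}

\begin{definition}
Put $x_0=x$. If $x_k\in D_{k,b}$, the {\it $k$-th digit} of $x$ is $b_k=b$, and
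\[
x_{k+1}=\psi_{k,b}^{-1}(x_k)=-f_k^{|b|}(x_k)/p_k .
\]
For $w=(b_0,\dots,b_{k-1})$, the {\it cylinder} $\Delta_f(w)$ is the open interval of points whose digits begin with $w$, namely $\psi_{0,b_0}\circ\dots\circ\psi_{k-1,b_{k-1}}((-1,1))$.
\end{definition}

The closure of $\Delta_f(wb)$ lies in $\Delta_f(w)$, and the lengths of cylinders tend to zero uniformly. So every sequence in $\Z^\N$ is the digit sequence of exactly one point. Let $X$ be the set of points whose digits are all defined and are not eventually zero. The complement of $X$ is countable. Its points have orbits that are eventually periodic or hit $0$.

\subsection{Digits and symbolic orbits}
Put $r_k=(-p_0)\cdots(-p_{k-1})$ and $J_k=(-|r_k|,|r_k|)$, so that $f_k(y)=f^{2^k}(r_ky)/r_k$. Define words $u_k$ of length $2^k-1$ by
\[
u_0=\emptyset,\qquad u_{k+1}=u_k\,e_k\,u_k,
\]
where $e_k$ is the sign of $(-1)^k$. Induction on $k$, using (\ref{swap}), shows that for every $y\in J_k$
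\begin{equation}\label{cycle}
f^j(y)\in J_k\iff 2^k\mid j,\qquad s_1(y)\cdots s_{2^k-1}(y)=u_k ,
\end{equation}
and that $f^j(y)\neq0$ for $0<j<2^k$. For $x\in X$ define
\[
T_k=\sum_{i<k}|b_i|2^i,\qquad \tau_k=T_k+2^k,\qquad \ell(n)=\max\{k:\tau_k\le n\}.
\]
Then $f^{T_k}(x)=r_kx_k\in J_k$. Note that $\tau_0=1$ and $\tau_{i+1}-\tau_i=(1+|b_i|)2^i$.

\begin{lemma}\label{code}
Let $x\in X$.
\begin{itemize}
\item[(1)] The string $s^{\tau_k}(x)$ is computable from $w_k$ and one further bit.
\item[(2)] With $\ell=\ell(n)$, the string $s^n(x)$ is computable from $w_\ell$ and $O(\log n)$ further bits.
\item[(3)] If $n\ge\tau_{k+1}$, then $w_k$ is computable from $s^n(x)$ and $k$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eta_i$ be the sign of $f_k^i(x_k)$ and let $a=|b_k|$. If $a\ge1$, then $\eta_0$ is the sign of $b_k$ and $\eta_1=\dots=\eta_{a-1}=-$. By (\ref{cycle}), the symbols at the times $T_k\le j<T_{k+1}$ form the $a$ blocks
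\[
(e_k\eta_0)\,u_k\;(e_k\eta_1)\,u_k\;\cdots\;(e_k\eta_{a-1})\,u_k ,
\]
where $e_k\eta_i$ is the product of signs. These blocks depend only on $k$ and $b_k$. Since $T_k\to\infty$, this also shows that the orbit never hits $0$.

After the blocks of levels $0,\dots,k-1$ come one sign and the word $u_k$. This proves (1). For (2), note that $n<\tau_{\ell+1}$ and apply (1) with $k=\ell+1$. If $|b_\ell|>n$, we may replace $b_\ell$ by $\pm n$ without changing the first $n$ symbols.

For (3) it is enough to show that, given $k$ and $T_k$, the digit $b_k$ can be read from the symbols before time $\tau_{k+2}$. The signs $\eta_i=e_k\,s_{T_k+i2^k}(x)$ are visible in the string. By (\ref{swap}),
\[
\eta_{a+1}=\eta_{a+3}=\dots=+ .
\]
Also $\eta_{a+2j}$ is opposite to the sign of $f_{k+1}^j(x_{k+1})$, and this point is positive for $j=|b_{k+1}|+1$. Hence $\eta_{a+2|b_{k+1}|+2}=-$.

Let $i_1$ be the least $i\ge1$ with $\eta_i=+$, and let $i_2$ be the least $i>i_1$ with $\eta_i=-$. The facts above give
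\[
i_1\in\{a,a+1\},\qquad i_2\equiv a\pmod 2,\qquad i_2\le a+2|b_{k+1}|+2 .
\]
So $a$ is the element of $\{i_1-1,i_1\}$ that has the parity of $i_2$. If $a\neq0$, the sign of $b_k$ is $\eta_0$. The last symbol used occurs at a time at most $T_{k+2}+2^{k+1}<\tau_{k+2}$.
\end{proof}

\begin{lemma}\label{equiv}
Let $x\in X$, $n\ge2$, $m=\lceil\log n\rceil$ and $B=2+\max_{i<m}|b_i|$. Then
\[
K(n,w_m)-C\log^2B\le K(s^n(x))\le K(n,w_m)+C .
\]
\end{lemma}
\begin{proof}
Since $\tau_m\ge2^m\ge n$, the upper bound follows from Lemma \ref{code}(1). For $k\le m$ we have $\tau_k\le B2^k$, so $0\le m-\ell(n)\le\log B+2$. The string $s^n(x)$ gives $n$. Together with $m-\ell(n)$ it gives the digits $b_i$ with $i<\ell(n)-1$, by Lemma \ref{code}(3). There remain $O(\log B)$ digits of $w_m$, and each costs $O(\log B)$ bits.
\end{proof}

\subsection{The statistics of the digits}
Let $\nu_f$ be the law of the digits of a uniformly distributed point, so that $\nu_f[w]=|\Delta_f(w)|/2$. Put
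\[
\nu=\nu_g,\qquad \Lambda(w)=-\log\nu[w],\qquad N(w)=\sum_i(1+|b_i|).
\]
By Theorem \ref{known}, $\nu[w]$ is a computable function of $w$. By (\ref{bounds}), compositions of the maps $\psi_{k,b}$ have uniformly bounded distortion, and
\begin{equation}\label{tails}
C^{-1}N(w)\le-\log\nu_f[w]\le CN(w),\qquad \nu_f\{|b_k|\ge a\}\le C\gamma^{-a}.
\end{equation}
The absolute continuity in the next lemma is due to Moreira and Smania \cite{MS}. We give a proof because we also need the second statement.

\begin{lemma}\label{compare}
We have $\nu_f\ll\nu$. For every digit sequence, $-\log\nu_f[w_k]=(1+o(1))\Lambda(w_k)$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Take $\delta>0$ so small that $\phi$ extends to a contraction of $H=[-1,1/\alpha+\delta]$. For large $k$ the map $\phi_k$ also extends to $H$ and maps $H$ into itself, and
\[
|p_k-1/\alpha|+\|\phi_k-\phi\|_{C^1(H)}\le C\theta^k .
\]
Because $\phi$ is a contraction, $|\phi_k^a(-p_ky)-\phi^a(-y/\alpha)|\le C\theta^k$ uniformly in $a$ and $y$. The chain rule then gives
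\[
|\psi_{k,b}-\psi_b|\le C\theta^k,\qquad
\big|\log|\psi_{k,b}'|-\log|\psi_b'|\big|\le C(1+|b|)\theta^k .
\]
By (\ref{bounds}), the same holds for the finitely many remaining $k$ with a larger $C$.

Fix $w_k$ and $y$. Put $y_k=z_k=y$, $y_i=\psi_{i,b_i}(y_{i+1})$ and $z_i=\psi_{b_i}(z_{i+1})$. Then $|y_i-z_i|\le C\theta^i+\alpha^{-1}|y_{i+1}-z_{i+1}|$, so $|y_i-z_i|\le C\theta^i$. Compare the derivatives of the two compositions using (\ref{bounds}), and integrate in $y$. This gives
\begin{equation}\label{ratio}
\big|\log\nu_f[w_k]-\log\nu[w_k]\big|\le C\sum_{i<k}(1+|b_i|)\theta^i .
\end{equation}
For every $j$ the sum is at most $N(w_j)+\theta^jN(w_k)$, so it is $o(N(w_k))$. With (\ref{tails}) this proves the second statement.

Let $A_M$ be the set where $\sum_{i\ge0}(1+|b_i|)\theta^i\le M$. By (\ref{tails}) the series has finite $\nu_f$-mean, so $\nu_f(A_M)\to1$. By (\ref{ratio}), $\nu_f[w]\le2^{CM}\nu[w]$ whenever $[w]$ meets $A_M$. Covering a $\nu$-null subset of $A_M$ by cylinders shows that it is $\nu_f$-null.
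\end{proof}

Define $G=\psi_b^{-1}$ on $D_b$. This map acts as the shift on the digits of $g$. It has full branches and bounded distortion, and $|G'|\ge\alpha$. Such a map has an ergodic invariant probability $\mu$ with a positive Lipschitz density. Its transfer operator $\mathcal L$ with respect to $\mu$ contracts Lipschitz functions of mean zero exponentially fast \cite{AD}. We identify $\mu$ with the law of its digits, which is equivalent to $\nu$.

\begin{definition}
Put $\xi=\log|G'|$ and $h=\int\xi\,d\mu$. By Rokhlin's formula, $h$ is the entropy of $(G,\mu)$ in bits.
\end{definition}

By (\ref{bounds}), $\xi$ has finite moments of all orders and $\xi\ge\log\alpha+|b|\log\gamma$ on $D_b$. Therefore
\begin{equation}\label{hbound}
1.32<\log\alpha<h<\infty .
\end{equation}

\begin{lemma}\label{limit}
There is $\sigma>0$, independent of $f$, such that under $\nu_f$ the variable $(\Lambda(w_k)-hk)/(\sigma\sqrt k)$ converges in law to a standard Gaussian. Moreover, $\nu_f$-almost surely, the upper and lower limits of $(\Lambda(w_k)-hk)/\sqrt{2\sigma^2k\ln\ln k}$ are $1$ and $-1$.
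\end{lemma}
\begin{proof}
By bounded distortion, $\Lambda(w_k)=\sum_{j<k}\xi\circ G^j+O(1)$. We use Gordin's method \cite{Go}. By (\ref{bounds}) the function $\mathcal L\xi$ is Lipschitz, so $v=\sum_{j\ge1}\mathcal L^j(\xi-h)$ is bounded. The function $\zeta=\xi-h+v-v\circ G$ satisfies $\mathcal L\zeta=0$. Thus the $\zeta\circ G^j$ are stationary ergodic reverse martingale differences in $L^2(\mu)$, and
\[
\Lambda(w_k)-hk=\sum_{j<k}\zeta\circ G^j+O(1).
\]
Since $\xi$ is essentially unbounded, so is $\zeta$. Hence $\sigma^2=\int\zeta^2d\mu>0$.

Under $\mu$, such sums satisfy the central limit theorem \cite{Go} and the law of the iterated logarithm \cite{CM}. The latter passes to $\nu_f$ because $\nu_f\ll\mu$. So does the former, by Eagleson's theorem \cite{Ea}: a limit law for normalized sums of an ergodic stationary sequence holds under every absolutely continuous probability.
\end{proof}

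\section{The AIC of the orbits}\label{saic}
\subsection{Typical orbits}
\begin{theorem}\label{main}
Let $f\in\F$, for instance the logistic map at $\lambda_\infty$, and write $m=\lceil\log n\rceil$. For Lebesgue almost every $x$,
\begin{equation}\label{law}
\I(s^n(x))=\Lambda(w_m)+K(n|w_m)+O(\log\log n),
\end{equation}
and the following statements hold.
\begin{itemize}
\item[(1)] The set of limit points of $\I(s^n(x))/\log n$ is exactly $[h,h+1]$.
\item[(2)] This ratio tends to $h+1$ along a set of integers of density one.
\item[(3)] The upper and lower limits of $(\I(s^{2^m}(x))-hm)/\sqrt{2\sigma^2m\ln\ln m}$ are $1$ and $-1$.
\end{itemize}
Moreover, if $x$ is uniformly distributed, then as $n\to\infty$
\begin{equation}\label{clt}
\frac{\I(s^n(x))-\I(n)-h\log n}{\sigma\sqrt{\log n}}
\end{equation}
converges in law to a standard Gaussian.
\end{theorem}
\begin{proof}
By (\ref{tails}) and the Borel--Cantelli lemma, almost surely $|b_k|=O(\log k)$. Lemma \ref{equiv} then gives
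\begin{equation}\label{pair}
K(s^n(x))=K(n,w_m)+O(\log m).
\end{equation}
Applying (K3) to the weights $\nu[w]/k^2$, $w\in\Z^k$, gives $K(w_m)\le\Lambda(w_m)+O(\log m)$. The reverse bound holds $\nu$-almost surely by Lemma \ref{barron}, and hence $\nu_f$-almost surely. By Lemma \ref{limit}, $\Lambda(w_m)=hm+o(m)$. So all the complexities involved are $O(m)$, and (\ref{law}) follows from (\ref{pair}), (K4) and (K1).

The word $w_m$ determines $m$, so $0\le K(n|w_m)\le m+O(1)$. Hence all limit points lie in $[h,h+1]$. Let $c\in[0,1]$ and $r=\lfloor c(m-1)\rfloor$. Each of the $2^r$ integers $n\in(2^m-2^r,2^m]$ has $K(n|w_m)\le r+O(\log m)$. By (K2), at least one of them has $K(n|w_m)\ge r$. Thus $h+c$ is a limit point, and (1) is proved.

By (K2), fewer than $2^m/m^2$ integers $n\in(2^{m-1},2^m]$ have $K(n|w_m)<m-2\log m$. These integers form a set of density zero, which proves (2). Statement (3) follows from Lemma \ref{limit}, because $K(2^m|w_m)=O(1)$.

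For (\ref{clt}), apply (K4) in the other order. Almost surely,
\[
\I(s^n(x))=\I(n)+K(w_m|n)+O(\log m).
\]
We always have $K(w_m|n)\le\Lambda(w_m)+O(\log m)$. For each fixed $n$, Lemma \ref{barron} gives $K(w_m|n)\ge\Lambda(w_m)-\log m$ outside a set of $\nu$-measure at most $1/m$. Since $\nu_f\ll\nu$, the $\nu_f$-measure of this set tends to zero. So (\ref{clt}) differs from $(\Lambda(w_m)-hm)/(\sigma\sqrt m)$ by a term that tends to zero in probability, and Lemma \ref{limit} applies.
\end{proof}

\begin{remark}
By (\ref{hbound}), formula (\ref{old}) fails for almost every $x$. Its derivation in \cite{BM} assumes that, from some time on, a typical symbolic orbit can be read off from the critical one. In fact a typical orbit has infinitely many non-zero digits, and they form a non-computable sequence. By Chaitin's theorem \cite{Ch}, the bound $\I(s^n)\le\log n+const$ for all $n$ forces the symbolic orbit to be computable. Since the symbolic orbit of a point of $X$ determines its digits, (\ref{old}) can hold for only countably many $x$.
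\end{remark}

\subsection{Other partitions}
The logistic map at $\lambda_\infty$ is a computable function. Indeed, the kneading sequence is monotone in $\lambda$, and $\lambda_\infty$ is the only parameter at which it equals $\lim u_k$ \cite{dMvS}. For rational $\lambda\ne\lambda_\infty$, exact iteration up to the first disagreement therefore decides whether $\lambda<\lambda_\infty$.

\begin{theorem}\label{part}
Let $f\in\F$ be computable. Let $\mathcal P$ be a finite partition of $[-1,1]$ into intervals with computable endpoints, and let $s^n_{\mathcal P}(x)$ be the corresponding string. For almost every $x$,
\[
\I(s^n_{\mathcal P}(x))\le\I(s^n(x))+O(\log\log n).
\]
If $\mathcal P$ refines $\{[-1,0],(0,1]\}$, the two quantities differ by $O(\log\log n)$, and Theorem \ref{main} holds for $\mathcal P$ with the same $h$ and $\sigma$.
\end{theorem}
\begin{proof}
We show that $s^n_{\mathcal P}(x)$ is computable from $n$, $w_m$ and a bounded number of further bits. The inequality then follows from (\ref{pair}) and (K1). For a refinement the reverse inequality is immediate.

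Let $\Delta=\Delta_f(w_m)$, so that $f^{T_m}(\Delta)=J_m$. Let $z$ be an endpoint of an atom of $\mathcal P$, and suppose that $z\in f^j(\Delta)$. By (\ref{cycle}), the orbit of $z$ visits $J_m$, and every visiting time is congruent to $T_m-j$ modulo $2^m$. As $n\le2^m$, there is at most one such $j<n$.

For each $z$ we supply one bit that says whether the orbit of $z$ ever visits $J_m$. If it does, a visiting time can be found by a search, because $J_m$ is an open interval with computable endpoints. This gives the only possible value of $j$, and we supply the symbol at that time.

For every other $j<n$, the interval $f^j(\Delta)$ contains no endpoint, so it lies in the interior of one atom. That atom is found by approximating the image under $f^j$ of the midpoint of $\Delta$.
\end{proof}

\subsection{The spectrum of the rates}
Define the {\it lower rate} of a point and the {\it pressure} by
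\[
\kappa(x)=\liminf_{n\to\infty}\frac{\I(s^n(x))}{\log n},\qquad
P(t)=\lim_{k\to\infty}\frac1k\log\sum_{w\in\Z^k}\nu[w]^t\quad(t>0).
\]
By (\ref{bounds}), the potentials $-t\xi$ are summable and locally H\"older on the full shift $\Z^\N$. The thermodynamic formalism of \cite[Chapter 2]{MU} therefore gives the following facts. The function $P$ is finite, convex and real-analytic. For each $t>0$ there is an ergodic shift-invariant probability $\mu_t$ such that
\[
\mu_t[w]\asymp\nu[w]^t\,2^{-kP(t)}\quad(w\in\Z^k),\qquad
\int\xi\,d\mu_t=-P'(t).
\]
Here $P(1)=0$ and $\mu_1=\mu$. Put $\chi(t)=-P'(t)$ and $\beta(t)=P(t)+t\chi(t)$, so that $\beta(1)=h$.

\begin{theorem}\label{spec}
The function $\beta$ is a decreasing bijection of $(0,\infty)$ onto itself. For every $f\in\F$ and $t>0$,
\[
\dim_H\{x:\kappa(x)=\beta(t)\}=\frac{\beta(t)}{\chi(t)} .
\]
This dimension is positive, and it equals $1$ only when $\beta(t)=h$.
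\end{theorem}

The link between complexity and Hausdorff dimension that we use below is the usual one from the theory of effective dimension; see \cite{Lu}.

\begin{proof}
{\it The function $\beta$.} We have $P(t)\ge\log\sum_b\inf|\psi_b'|^t$, which tends to infinity as $t\to0$. So $P$ is not affine, and being convex and analytic it is strictly convex. Since $\beta'=-tP''$, the function $\beta$ is strictly decreasing. Also $\beta\ge P\to\infty$ as $t\to0$.

Put $Q(t)=P(t)+t\log\alpha$. The branch $\psi_0$ and (\ref{bounds}) give $0\le Q(t)\le\log\sum_b\gamma^{-t|b|}$, which tends to $0$ as $t\to\infty$. By convexity $0\le-tQ'(t)\le2Q(t/2)$, so $\beta=Q-tQ'\to0$. Finally, strict convexity gives $\beta-\chi=P(t)+(1-t)P'(t)<P(1)=0$ for $t\ne1$.

{\it Reduction to the digits.} Let $Z$ be the set of $x\in X$ with $N(w_k)\ge k^2$ for infinitely many $k$. By (\ref{tails}), for every $d>0$ there is $c>0$ such that
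\[
\sum_{w\in\Z^k,\ N(w)\ge k^2}\nu_f[w]^d\le2^{-ck^2}\Big(\sum_b2^{-c(1+|b|)}\Big)^k .
\]
The right side is summable in $k$, so $\dim_HZ=0$. For $x\in X\setminus Z$, the error in Lemma \ref{equiv} is $O(\log^2m)$. Moreover $K(n,w_m)\ge K(w_m)-O(1)$, with equality up to $O(1)$ when $n=2^m$. Hence
\[
\kappa(x)=\liminf_{k\to\infty}K(w_k)/k\qquad(x\in X\setminus Z).
\]
Fix $t$, and write $\beta,\chi$ for $\beta(t),\chi(t)$. Given $\varepsilon>0$, choose rationals $t'\in(t,t+\varepsilon)$ and $A\in(P(t),P(t)+\varepsilon)$. The weights $\nu[w]^{t'}2^{-kA}$, $w\in\Z^k$, are computable and have a finite sum over all $k$ and $w$. By (K3),
\begin{equation}\label{coding}
K(w)\le(t+\varepsilon)\Lambda(w)+(P(t)+\varepsilon)k+O(1)\qquad(w\in\Z^k).
\end{equation}

{\it Upper bound.} Let $x\in X\setminus Z$ have $\kappa(x)=\beta$. Since $\beta-P(t)=t\chi$ and $\varepsilon$ is arbitrary, (\ref{coding}) gives $\liminf\Lambda(w_k)/k\ge\chi$. Fix a small $\delta>0$. By Lemma \ref{compare}, $|\Delta_f(w_k)|\le2^{-(\chi-\delta)k}$ for all large $k$. Also $K(w_k)<(\beta+\delta)k$ for infinitely many $k$. By (K2), fewer than $2^{(\beta+\delta)k}$ words of length $k$ have both properties, and $x$ lies in infinitely many of the corresponding cylinders. So the dimension is at most $(\beta+\delta)/(\chi-\delta)$. Now let $\delta\to0$.

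{\it Lower bound.} Use the digits of $f$ to regard $\mu_t$ as a measure on $[-1,1]$. By the ergodic theorem, $\mu_t$-almost every $x$ lies in $X\setminus Z$ and satisfies
\[
\Lambda(w_k)/k\to\chi,\qquad -\log\mu_t[w_k]/k\to\beta,\qquad |b_k|=o(k).
\]
Lemma \ref{barron} and (\ref{coding}) give $K(w_k)/k\to\beta$, so $\kappa(x)=\beta$.

The interval $\Delta_f(w_k)$ contains the cylinders of $(w_k,b_k-1)$ and $(w_k,b_k+1)$, one on each side of $x$. By (\ref{bounds}) and Lemma \ref{compare}, both have length $2^{-(\chi+o(1))k}$. For large $k$, the ball of radius $2^{-(\chi+\delta)k}$ about $x$ therefore lies in $\Delta_f(w_k)$, and its measure is at most $2^{-(\beta-\delta)k}$. So the lower local dimension of $\mu_t$ is at least $\beta/\chi$ almost everywhere. The mass distribution principle completes the proof.
\end{proof}

\subsection{The most complex orbits}
\begin{theorem}\label{worst}
Let $f\in\F$.
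\begin{itemize}
\item[(1)] $\max_x\I(s^n(x))=\frac12(\log n-\log\log n)^2+O(\log n)$.
\item[(2)] On a residual set of points, $\limsup_n\I(s^n(x))/\log^2n=\frac12$.
\item[(3)] For every $x$, $\liminf_n\I(s^n(x))/\log^2n\le\frac18$. Every number in $[0,\frac18]$ is the limit of $\I(s^n(x))/\log^2n$ for some $x$.
\end{itemize}
\end{theorem}

The count behind (1) is that of Mahler's binary partition problem \cite{dB}. The scale $\log^2n$ also appears in \cite{GS}, where the mean of $|(f^n)'|$ is found to grow like $n^{const\,\log n}$.

\begin{proof}
{\it Upper bound in (1).} An orbit hits $0$ at most once. So for any $x$, the string $s^n(x)$ differs in at most one place from that of a nearby point of $X$, and we may assume that $x\in X$.

Put $L=\log n$ and $\ell=\ell(n)\le L$. The word $w_\ell$ satisfies $\sum_{i<\ell}(1+|b_i|)2^i\le n$. Hence the unit cube $\prod_i[|b_i|,|b_i|+1]$ lies in the simplex $\{y_i\ge0,\ \sum_i 2^iy_i\le n\}$. Comparing volumes, the number of possible words is at most
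\[
\frac{2^\ell\,n^\ell}{\ell!\;2^{\ell(\ell-1)/2}} .
\]
Since $L^\ell/\ell!\le\exp L$, the logarithm of this number is at most
\[
\ell(L-\log L)-\tfrac12\ell^2+O(L)\le\tfrac12(L-\log L)^2+O(L).
\]
We describe $w_\ell$ by $n$, $\ell$ and its index in this list, and apply Lemma \ref{code}(2).

{\it Lower bound in (1), and (2).} Fix a word $w_j$ and let $M>j$. Consider its extensions $w_{M+1}$ with $1\le b_i\le2^{M-i}$ for $j\le i<M$ and $b_M=1$. There are at least $2^{(M-j)^2/2}$ of them, so by (K2) one has $K(w_M)\ge\frac12(M-j)^2$. All of them have $\tau_{M+1}\le T_j+(M+3)2^M$. By Lemma \ref{code}(3) and (K1), every $x\in X$ in the cylinder of the chosen extension satisfies
\[
\I(s^n(x))\ge\tfrac12(M-j)^2-O(\log M)\qquad\text{for }n\ge T_j+(M+3)2^M .
\]
Take $j=0$ and the largest $M$ with $(M+3)2^M\le n$. Then $M=L-\log L+O(1)$, and (1) follows.

Now let $r\ge1$ and take $M$ large. The same estimate shows that every cylinder contains a cylinder whose points in $X$ satisfy $\I(s^n(x))>(\frac12-\frac1r)\log^2n$ for some $n\ge r$. Every open interval contains a cylinder, so the union of these smaller cylinders is open and dense. Intersecting over $r$ and with $X$, and using (1), we obtain (2).

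{\it Proof of (3).} If $x\notin X$, its symbolic orbit is eventually periodic or ends with $\lim u_k$. It is then computable, and $\I(s^n(x))=O(\log n)$.

Let $x\in X$. For $i<\ell(n)$ we have $1+|b_i|\le\tau_{i+1}/2^i\le n$. So $b_i$ has a self-delimiting description with $\log\tau_{i+1}-i+O(\log\log n)$ bits. By Lemma \ref{code}(2),
\begin{equation}\label{budget}
\I(s^n(x))\le\sum_{i=1}^{\ell(n)}(\log\tau_i-i)+O(\log n\log\log n).
\end{equation}
For real $y\ge0$ put $k(y)=\ell(\lfloor2^y\rfloor)=\#\{i\ge1:\log\tau_i\le y\}$ and $F(y)=\int_0^yk$. Then $0\le k(y)\le y$ and $\sum_{i=1}^{k(y)}\log\tau_i=yk(y)-F(y)$. So for $n=\lfloor2^y\rfloor$ the sum in (\ref{budget}) is at most
\[
\Phi(y)=yk(y)-F(y)-\tfrac12k(y)^2 .
\]
Since $0\le F(y)\le y^2/2$, integration by parts gives $\int_1^YFy^{-3}dy=\frac12\int_1^Yky^{-2}dy+O(1)$. Therefore
\[
\int_1^Y\frac{\Phi(y)}{y^2}\,\frac{dy}y
=\frac12\int_1^Y\frac{k(y)}y\Big(1-\frac{k(y)}y\Big)\frac{dy}y+O(1)\le\frac18\ln Y+O(1).
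\]
It follows that $\liminf_{y\to\infty}\Phi(y)/y^2\le\frac18$, which proves the inequality in (3).

Finally fix $d\in[0,1]$. Choose the digits independently, with $b_i$ uniform among the integers in $[2^{\lfloor di\rfloor},2^{\lfloor di\rfloor+1})$. Then $\log\tau_i=(1+d)i+O(1)$ and $\ell=\ell(n)=\log n/(1+d)+O(1)$. By (\ref{budget}),
\[
\I(s^n(x))\le\tfrac12d\ell^2+O(\ell\log\ell).
\]
By Lemma \ref{barron}, almost surely $K(w_{\ell-1})\ge\frac12d\ell^2-O(\ell)$. Lemma \ref{code}(3) and (K1) give the same lower bound for $\I(s^n(x))$. So the limit in (3) is $d/(2(1+d)^2)$, and this takes every value in $[0,\frac18]$.
\end{proof}

\subsection{Conclusions}
The logistic map at the chaos threshold is mildly chaotic in the sense of \cite{BM}, and by Theorem \ref{worst} this holds uniformly over all initial conditions. For a typical orbit and most $n$, the AIC is $(h+1+o(1))\log n$. Of these bits, about $\log n$ specify the length of the string, and about $h\log n$ describe the route to the attractor. The constants $h$ and $\sigma$ and the dimension spectrum depend only on the fixed point $g$. We have defined $h$ by an explicit integral and bounded it in (\ref{hbound}), but we have not evaluated it numerically.

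On numerical grounds, it is conjectured in \cite{BM} that the algorithm CASToRe compresses the symbolic orbits to $O(\log n\log\log n)$ bits. The output of any lossless compression algorithm has length at least $\I-O(1)$. So by Theorem \ref{worst}(2), no algorithm achieves this bound on a certain residual set of initial conditions. Whether CASToRe achieves it for almost every initial condition is not decided by our results.

\begin{thebibliography}{99}
\bibitem{AD} J. Aaronson, M. Denker, {\it Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps}, Stoch. Dyn. {\bf 1} (2001), 193--237
\bibitem{Ba} A.R. Barron, ``Logically smooth density estimation'', Ph.D. thesis, Stanford University, 1985
\bibitem{BBGMV} V. Benci, C. Bonanno, S. Galatolo, G. Menconi, M. Virgilio, {\it Dynamical systems and computable information}, arXiv:cond-mat/0210654
\bibitem{BM} C. Bonanno, G. Menconi, {\it Computational information for the logistic map at the chaos threshold}, arXiv:nlin/0102034
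\bibitem{Br} A.A. Brudno, {\it Entropy and the complexity of the trajectories of a dynamical system}, Trans. Moscow Math. Soc. {\bf 2} (1983), 127--151
\bibitem{dB} N.G. de Bruijn, {\it On Mahler's partition problem}, Indag. Math. {\bf 10} (1948), 210--220
\bibitem{Ch} G.J. Chaitin, {\it Information-theoretic characterizations of recursive infinite strings}, Theoret. Comput. Sci. {\bf 2} (1976), 45--48
\bibitem{CM} C. Cuny, F. Merlev\`ede, {\it Strong invariance principles with rate for ``reverse'' martingales and applications}, arXiv:1209.3677
\bibitem{Ea} G.K. Eagleson, {\it Some simple conditions for limit theorems to be mixing}, Theory Probab. Appl. {\bf 21} (1976), 637--642
\bibitem{FER} J. Freund, W. Ebeling, K. Rateitschak, {\it Self-similar sequences and universal scaling of dynamical entropies}, Phys. Rev. E {\bf 54} (1996), 5561
\bibitem{Ga} S. Galatolo, {\it A ``metric'' complexity for weakly chaotic systems}, arXiv:math/0610969
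\bibitem{GW} P. Gaspard, X.J. Wang, {\it Sporadicity: between periodic and chaotic dynamical behaviors}, Proc. Natl. Acad. Sci. USA {\bf 85} (1988), 4591--4595
\bibitem{Go} M.I. Gordin, {\it The central limit theorem for stationary processes}, Soviet Math. Dokl. {\bf 10} (1969), 1174--1176
\bibitem{G86} P. Grassberger, {\it Toward a quantitative theory of self-generated complexity}, Int. J. Theor. Phys. {\bf 25} (1986), 907
\bibitem{G05} P. Grassberger, {\it Temporal scaling at Feigenbaum points and non-extensive thermodynamics}, arXiv:cond-mat/0508110
\bibitem{GS} P. Grassberger, M. Scheunert, {\it Some more universal scaling laws for critical mappings}, J. Stat. Phys. {\bf 26} (1981), 697
\bibitem{HS} P. Hertling, C. Spandl, {\it Computing a solution of Feigenbaum's functional equation in polynomial time}, Log. Methods Comput. Sci. {\bf 10}(4:7) (2014), 1--9
\bibitem{La} O.E. Lanford III, {\it A computer-assisted proof of the Feigenbaum conjectures}, Bull. Amer. Math. Soc. {\bf 6} (1982), 427--434
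\bibitem{LV} M. Li, P. Vit\'anyi, ``An introduction to Kolmogorov complexity and its applications'', 3rd ed., Springer, 2008
\bibitem{Lu} J.H. Lutz, {\it The dimensions of individual strings and sequences}, Inform. and Comput. {\bf 187} (2003), 49--79
\bibitem{Ly} M. Lyubich, {\it Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture}, Ann. of Math. {\bf 149} (1999), 319--420
\bibitem{MU} R.D. Mauldin, M. Urba\'nski, ``Graph directed Markov systems'', Cambridge University Press, 2003
\bibitem{Mc} C.T. McMullen, ``Renormalization and 3-manifolds which fiber over the circle'', Princeton University Press, 1996
\bibitem{dMvS} W. de Melo, S. van Strien, ``One-dimensional dynamics'', Springer, 1993
\bibitem{MS} C.G. Moreira, D. Smania, {\it Metric stability for random walks (with applications in renormalization theory)}, arXiv:math/0503736
\end{thebibliography}
\end{document}
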